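\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rmk}[Thm]{Remark}

\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\newenvironment{enumi}{\begin{enumerate}[{\rm(i)}]}{\end{enumerate}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\calf}{\mathcal{F}}
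\newcommand{\calo}{\mathcal{O}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\ov}{\overline}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\ST}[1]{\mathit{ST}_{#1}}
\newcommand{\sylp}[1]{\operatorname{Syl}_p(#1)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}

\begin{document}

\title[Short proofs of realizability theorems]{Short proofs of the
realizability theorems for fusion systems over discrete $p$-toral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broto, Levi, and Oliver proved that the $p$-fusion system of any compact
Lie group is that of a linear torsion group, and that only a few
groups can occur as Weyl groups of sequentially realizable fusion
systems. Their proof of the first theorem uses the homotopy theory of
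classifying spaces, and their proof of the second uses detailed
information about the individual finite simple groups.

We give short proofs of both theorems. The first is obtained by reducing
matrices modulo a prime. The second is obtained by taking a limit of
chief factors, and uses the classification of finite simple groups only
up to finitely many exceptions. We also prove their nonrealizability
theorem in characteristic $0$ without the classification.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. A \emph{discrete $p$-torus} is a direct product of
finitely many copies of $\Z/p^\infty=\Z[\frac1p]/\Z$. A group $S$ is
\emph{discrete $p$-toral} if it has a normal discrete $p$-torus of
$p$-power index, called its \emph{identity component}. A \emph{fusion
system} over $S$ is a category of subgroups of $S$ and injective
homomorphisms, modelled on the category $\calf_S(G)$ whose morphisms are
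induced by conjugation in a group $G\ge S$. The theory of saturated fusion
systems over such groups was set up in \cite{BLO3}, and it covers compact
Lie groups as well as finite groups.

In \cite{BLO9}, Broto, Levi, and Oliver studied two ways in which such a
system can come from discrete groups. It can be the fusion system of a
\emph{linear torsion group}, that is, a torsion subgroup of $\GL_n(K)$ for
a field $K$. More generally, it can be \emph{sequentially realizable}: an
increasing union of fusion systems of finite groups, with no relation
assumed between the groups. Further variants are compared in \cite{BLO10}.

The main results of \cite{BLO9} are a realizability theorem (Theorem B
there) and a restriction on sequentially realizable systems (Theorem C).
We give simpler proofs of both, and of the companion Theorem D. We keep the
lettering of \cite{BLO9}, whose Theorem A already has a proof of a few
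lines.

\setcounter{Th}{1}
\begin{Th}[Theorem \ref{t:Lie}] \label{ThB}
For each compact Lie group $G$, each $S\in\sylp G$, and each prime $q\ne
p$, there are a group $\Gamma\le\GL_n(\ov\F_q)$ and $S_\Gamma\in\sylp\Gamma$
with $\calf_S(G)\cong\calf_{S_\Gamma}(\Gamma)$. Hence $\calf_S(G)$ is
sequentially realizable.
\end{Th}

The proof in \cite{BLO9} starts from a theorem of Friedlander and Mislin
\cite{FM1} on classifying spaces of connected groups. It extends this to
disconnected groups in four stages by classifying fibrations, and then
recovers the fusion system from the $p$-completed classifying space. We
instead write the complexification of $G$ as a matrix group, and let
$\Gamma$ be the reduction modulo $q$ of a group of integral points. No
homotopy theory and no division into cases is needed.

The key step is a comparison of conjugacy in characteristics $0$ and $q$
(Proposition \ref{p:conj}). Comparisons of this kind are known; see
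Friedlander and Mislin \cite{FM2}, and Larsen \cite[Appendix A]{GR}. We do
not use them, but prove what we need directly. The device of combining the
Cartan decomposition with a limit along a cocharacter is borrowed from the
proof of the Hilbert--Mumford criterion \cite[Chapter 2]{Mu}. The use of a
pinning to describe disconnected groups is also standard (see \cite{GV}).

\begin{Th}[Theorem \ref{t:seq}] \label{ThC}
Let $\calf$ be a sequentially realizable saturated fusion system over an
infinite discrete $p$-toral group $S$ with identity component $T$, and set
$W=\Aut_\calf(T)$. Suppose that
\begin{enumi}
\item $C_S(T)=T<S$;
\item $S$ is the only strongly closed subgroup that contains $T$; and
\item every proper $O^{p'}(W)$-invariant subgroup of $T$ is finite.
\end{enumi}
Then one of the groups in Notation \ref{n:list} is isomorphic to a normal
subgroup of $W$ of index prime to $p$.
\end{Th}

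Notation \ref{n:list} is the list in \cite[Proposition 6.10]{BLO9}.
Theorem \ref{t:seq} covers the more general setting of \cite[Theorem
7.4]{BLO9}, and also determines the action on $T$ up to isogeny.

The proof of Theorem \ref{ThC} takes up Sections 5--7 of \cite{BLO9}. It
uses quotient fusion systems, minimal strongly closed subgroups,
generalized Fitting subgroups, a numerical invariant that is estimated for
each sporadic group, and results from \cite{BMO} on the fusion systems of
the individual groups of Lie type. We keep the plan of reducing to simple
groups of Lie type, but need none of these tools. The reduction becomes a
short compactness argument with chief factors. Alternating groups, sporadic
groups, and groups in characteristic $p$ drop out because their order is
bounded in terms of their sectional $p$-rank. The remaining groups are
treated together, by the Lang--Steinberg theorem and Springer's theory of
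eigenspaces. That step follows the ideas of the generic Sylow theory of
Brou\'e and Malle \cite{BM}; see also \cite{EM}. The only case analysis
left is a calculation in Weyl groups.

\begin{Th}[Theorem \ref{t:char0}] \label{ThD}
If $G$ is a compact connected Lie group whose Weyl group has order
divisible by $p$, then its $p$-fusion system is not that of a linear
torsion group in characteristic $0$.
\end{Th}

In \cite{BLO9}, this is deduced from a statement about locally finite
groups whose proof uses the classification of finite simple groups. Theorem
\ref{ThD} itself turns out to follow at once from the Jordan--Schur
theorem.

Section \ref{s:background} contains the background material, and Section
\ref{s:LT} the facts about linear torsion groups, including Theorem
\ref{ThD}. Theorem \ref{ThB} is proved in Section \ref{s:Lie}. Sections
\ref{s:simple} and \ref{s:seq}, which depend only on Section
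\ref{s:background}, contain the proof of Theorem \ref{ThC}. No result of
\cite{BLO9} or \cite{BLO10} is used in any of the proofs.

\medskip

\noindent\textbf{Notation:} We write $c_g$ for the map $x\mapsto gxg^{-1}$,
and $\Aut_G(B)$ for the group of automorphisms of $B$ induced by $N_G(B)$.
In addition,
\begin{itemize}
\item $\Omega_m(A)=\{a\in A\mid a^{p^m}=1\}$ for an abelian group $A$;
\item $v_p$ is the $p$-adic valuation, and $|G|_p=p^{v_p(|G|)}$;
\item $\srk_p(G)$ is the largest rank of an elementary abelian $p$-group
that is a subquotient of the finite group $G$;
\item $\sylp G$ is the set of maximal discrete $p$-toral subgroups when $G$
is a compact Lie group, and otherwise is the set of $p$-subgroups that
contain a conjugate of every $p$-subgroup.
\end{itemize}

\section{Fusion systems over discrete
\texorpdfstring{$p$}{p}-toral groups}
\label{s:background}

We refer to \cite[\S\,2]{BLO3} for the axioms of a saturated fusion system
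$\calf$ over $S$. A subgroup $R\le S$ is \emph{strongly closed} if no
morphism in $\calf$ sends an element of $R$ to an element outside $R$. Such
a subgroup is normal in $S$. We use saturation only through the following
statement.

\begin{Prop}[{\cite[Definition 2.2 and Lemma 2.4(b)]{BLO3}}] \label{p:sat}
Let $\calf$ be a saturated fusion system over a discrete $p$-toral group
$S$ with identity component $T$. Then $W=\Aut_\calf(T)$ is finite,
$\Aut_S(T)\in\sylp W$, and every morphism in $\calf$ between subgroups of
$T$ is the restriction of an element of $W$.
\end{Prop}

\begin{Defi}[{\cite[Definitions 2.1--2.2]{BLO9}}] \label{d:seq}
A fusion system $\calf$ over $S$ is \emph{sequentially realizable} if there
are finite subgroups $S_1\le S_2\le\cdots$ with union $S$, and finite groups
$G_j$ with $S_j\in\sylp{G_j}$, such that
\begin{enumi}
\item the systems $\calf_j=\calf_{S_j}(G_j)$ form an increasing sequence;
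and
\item a homomorphism between subgroups of $S$ is in $\calf$ if and only if
each of its restrictions to a finite subgroup is in some $\calf_j$.
\end{enumi}
\end{Defi}

These conditions are inherited by subsequences. They imply that for each
finite $B\le S$, we have $\Aut_{G_j}(B)=\Aut_\calf(B)$ for all large $j$.

For a discrete $p$-torus $T$ of rank $n$, set
\[ Y_p(T)=\Hom(\Z/p^\infty,T)\cong\Z_p^n \qquad\text{and}\qquad
V(T)=\Q\otimes Y_p(T)\cong\Q_p^n. \]
There are natural isomorphisms $T\cong V(T)/Y_p(T)$ and $\Omega_m(T)\cong
Y_p(T)/p^mY_p(T)$.

\begin{Lem} \label{l:tori}
Let a finite group $W$ act on discrete $p$-tori $T$ and $T'$.
\begin{enuma}
\item If $W$ acts faithfully on $V(T)$, then it acts faithfully on
$\Omega_2(T)$.
\item If $Q\le T$ is finite and $W$-invariant, then $V(T)\cong V(T/Q)$ as
$W$-modules.
\item If $T\ne1$ and all proper $W$-invariant subgroups of $T$ are finite,
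then $V(T)$ is irreducible.
\item If $\Omega_m(T)\cong\Omega_m(T')$ as $W$-modules for infinitely many
$m$, then $V(T)\cong V(T')$.
\item If $V(T)\cong V(T')$ as $W$-modules, then $\Omega_m(T)$ and
$\Omega_m(T')$ have the same composition factors for each $m$.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) is Minkowski's lemma that the kernel of
$\GL_n(\Z_p)\to\GL_n(\Z/p^2)$ is torsion free. For (b), write $T/Q$ as the
quotient of $V(T)$ by a larger lattice. For (c), a submodule of $V(T)$ of
dimension $d$ maps onto an invariant discrete $p$-torus of rank $d$ in $T$.
In (d), the two characters agree modulo arbitrarily high powers of $p$, and
so are equal. Point (e) is Brauer's theorem that the composition factors of
the reduction of a lattice depend only on its rational span
\cite[\S\,15.2]{Se}.
\end{proof}

\section{Linear torsion groups}
\label{s:LT}

We need the following classical results of Jordan, Schur, Platonov, and
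Wehrfritz; see \cite[Chapter 9]{We} and \cite[\S\,8]{BLO3}.

\begin{Prop} \label{p:LT}
Let $\Gamma$ be a linear torsion group in characteristic different from
$p$.
\begin{enuma}
\item The $p$-subgroups of $\Gamma$ are discrete $p$-toral, and the maximal
ones are all conjugate. So these are the members of $\sylp\Gamma$.
\item If the characteristic is $0$, then $\Gamma$ has an abelian normal
subgroup of finite index.
\end{enuma}
\end{Prop}

The next lemma allows us to work with finite subgroups only.

\begin{Lem} \label{l:closed}
Let $X\le\GL_n(K)$ for a field $K$, let $P\le X$ be locally finite, and let
$\varphi\in\Hom(P,X)$. If $\varphi$ is induced by conjugation in $X$ on each
finite subgroup of $P$, then $\varphi$ is induced by conjugation in $X$.
\end{Lem}

\begin{proof}
For finite $P_0\le P$, the sets $\{g\in X\mid gx=\varphi(x)g\text{ for all
}x\in P_0\}$ are nonempty and Zariski closed in $X$. They form a family
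closed under finite intersections. Since $X$ is noetherian, one of them is
contained in all the others.
\end{proof}

\begin{Lem} \label{l:LT-seq}
If $q\ne p$ is a prime, $\Gamma\le\GL_n(\ov\F_q)$, and $S\in\sylp\Gamma$,
then $\calf_S(\Gamma)$ is sequentially realizable.
\end{Lem}

\begin{proof}
The group $\Gamma$ is the increasing union of the finite groups
$G_j=\Gamma\cap\GL_n(\F_{q^{j!}})$. Choose $S_j\in\sylp{G_j}$ with $S_j\le
S_{j+1}$. A $p$-subgroup containing $\bigcup_jS_j$ meets each $G_j$ in
$S_j$. So this union is a maximal $p$-subgroup, and by Proposition
\ref{p:LT}(a) we can assume it is $S$. Now \ref{d:seq}(i) is clear, and
\ref{d:seq}(ii) follows from Lemma \ref{l:closed}.
\end{proof}

For a compact Lie group $G$, the members of $\sylp G$ are all conjugate. The
identity component $T$ of $S\in\sylp G$ is the $p$-power torsion in a
maximal torus, and $S/T$ is a Sylow $p$-subgroup of the Weyl group
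\cite[Proposition 9.3]{BLO3}. We can now prove Theorem \ref{ThD}.

\begin{Thm} \label{t:char0}
Let $\Gamma$ be a linear torsion group in characteristic $0$, and let $T$ be
the identity component of $S\in\sylp\Gamma$. Then $T\nsg\Gamma$. So
$\calf_S(\Gamma)$ is not isomorphic to the fusion system of a compact
connected Lie group whose Weyl group has order divisible by $p$.
\end{Thm}

\begin{proof}
Let $A\nsg\Gamma$ be abelian of finite index, and let $A_p$ be its
$p$-primary part. Then $T\le A_p$ since $T$ is divisible, and $A_p\le S$
since $A_p\nsg\Gamma$. So $T$ is the identity component of $A_p$, and is
normal in $\Gamma$. In particular, it is strongly closed.

In a compact connected Lie group, every element is conjugate into a given
maximal torus, and so every element of $S$ is conjugate into $T$. If $p$
divides the order of the Weyl group, then $S>T$, and $T$ is not strongly
closed.
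\end{proof}

The same argument applies to connected $p$-compact groups, where the
statement about conjugacy into $T$ is due to Dwyer and Wilkerson
\cite[Propositions 5.6 and 8.11]{DW}.

\section{Fusion systems of compact Lie groups}
\label{s:Lie}

In this section we prove Theorem \ref{ThB}. Fix a compact Lie group $G$ with
identity component $G_e$, set $\pi=G/G_e$, and fix a prime $q\ne p$. We
begin with a standard form of the Schur--Zassenhaus argument.

\begin{Lem} \label{l:coprime}
Let $U=U_1\ge U_2\ge\cdots$ be normal subgroups of a group $X$. Assume that
$U\to\varprojlim U/U_j$ is bijective and that each $U_j/U_{j+1}$ is an
elementary abelian $q$-group. If $P$ is a finite $p$-group and
$\rho,\sigma\in\Hom(P,X)$ agree modulo $U$, then they are conjugate by an
element of $U$.
\end{Lem}

\begin{proof}
If $\rho$ and $\sigma$ agree modulo $U_j$, then $x\mapsto
\sigma(x)\rho(x)^{-1}$ defines a $1$-cocycle with values in $U_j/U_{j+1}$,
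where $P$ acts via $\rho$. It is a coboundary since $q\nmid|P|$. So there
is $u_j\in U_j$ such that $\rho$ and $c_{u_j}\sigma$ agree modulo
$U_{j+1}$. Replace $\sigma$ by $c_{u_j}\sigma$ and continue. The products
$u_j\cdots u_2u_1$ converge to the required element.
\end{proof}

Set $k=\ov\F_q$, and let $K_0$ be the fraction field of the ring of Witt
vectors of $k$. An algebraic closure of $K_0$ has characteristic $0$ and the
cardinality of the continuum, so we can identify it with $\C$. Each finite
extension $K\subset\C$ of $K_0$ has a complete discrete valuation ring
$\calo_K$ with residue field $k$. Set $R=\bigcup_K\calo_K$, and write
$x\mapsto\ov x$ for the reduction map $R\to k$. The ring $R$ contains all
roots of unity, and reduction is a bijection between those of $p$-power
order in $R$ and in $k$.

Let $G_\C$ be the complexification of $G$. It is a linear algebraic group
with component group $\pi$. Each of its elements is uniquely of the form
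$u\exp(iv)$ with $u\in G$ and $v$ in the Lie algebra of $G$, and each of its
compact subgroups is conjugate into $G$ (see \cite[\S\,III.8]{BtD} and
\cite[Theorem XV.3.1]{Ho}). Its identity component is $\GG(\C)$, where
$\GG$ is a split connected reductive group scheme over $\Z$. Fix a pinning
of $\GG$, with maximal torus $\TT$. We use three standard facts.
\begin{enumerate}[(1)]
\item Every algebraic automorphism of $\GG(\C)$ is uniquely the composite of
an inner automorphism and one that preserves the pinning. Those that
preserve the pinning are defined over $\Z$ \cite[Theorem 7.1.9]{Co}.
\item Reduction $\GG(\calo_K)\to\GG(k)$ is onto, by Hensel's lemma.
\item (Cartan decomposition) Let $\varpi$ be a uniformizer of $K$. Then
every element of $\GG(K)$ has the form $a\lambda(\varpi)b$, where
$a,b\in\GG(\calo_K)$ and $\lambda$ is a cocharacter of $\TT$
\cite[(4.4.3)]{BT}; see also \cite{AHH}.
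\end{enumerate}

\begin{Lem} \label{l:J}
There is a finite subgroup $J\le G_\C$ such that $G_\C=\GG(\C)J$, such that
$J\cap\GG(\C)\le\TT(R)$, and such that $J$ acts on $\GG$ by automorphisms
that are defined over $\Z$ and preserve $\TT$.
\end{Lem}

\begin{proof}
By (1), the stabilizer of the pinning in $G_\C$ is an extension of $\pi$ by
$Z=Z(\GG(\C))$. Let $Z_f$ be the torsion subgroup of $Z$; then
$Z_f\le\TT(R)$. Since $Z/Z_f$ is uniquely divisible, $H^2(\pi;Z/Z_f)=0$. So
the stabilizer contains an extension of $\pi$ by $Z_f$. This group is
locally finite, and we take $J$ to be a finite subgroup of it that maps onto
$\pi$.
\end{proof}

We now construct $\Gamma$. Set $\Lambda=\GG(R)J$. By Lemma \ref{l:J}, this
is a subgroup of $G_\C$, and $\Lambda\cap\GG(\C)=\GG(R)$. Choose a closed
embedding $\GG\to\GL_s$ over $\Z$ under which $\TT$ is diagonal. Induce
this representation from $\GG(\C)$ to $G_\C$, using coset representatives
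in $J$. Thus for representatives $x$ and $y$, the $(x,y)$-block of the
matrix of $g$ is $x^{-1}gy$ if this element lies in $\GG(\C)$, and is zero
otherwise. From this formula we see that, with $n=s|\pi|$,
\begin{itemize}
\item $G_\C\le\GL_n(\C)$ and $\Lambda\le\GL_n(R)$;
\item $\GG\to\GL_n$ is a closed embedding over $\Z$, with $\TT$ diagonal;
and
\item the image of $g$ in $\pi$ is determined by the positions of its
invertible blocks.
\end{itemize}
Let $\Gamma_e\nsg\Gamma\le\GL_n(k)$ be the reductions of
$\GG(R)\nsg\Lambda$. Then $\Gamma_e=\GG(k)$ by (2). By the last point,
reduction induces an isomorphism $\pi\cong\Gamma/\Gamma_e$, and the kernel
of $\Lambda\to\Gamma$ lies in $\GG(R)$. In particular, $\Gamma$ is Zariski
closed in $\GL_n(k)$, with identity component $\Gamma_e$.

\begin{Prop} \label{p:conj}
Let $P$ be a finite $p$-group. Then $\rho,\sigma\in\Hom(P,\Lambda)$ are
conjugate in $G_\C$ if and only if $\ov\rho$ and $\ov\sigma$ are conjugate
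in $\Gamma$. The same holds with $\GG(R)$, $\GG(\C)$, and $\Gamma_e$ in
place of $\Lambda$, $G_\C$, and $\Gamma$.
\end{Prop}

\begin{proof}
We prove the first statement. The proof of the second is the same, with $J$
replaced by the trivial group.

Assume $\ov\rho$ and $\ov\sigma$ are conjugate. After conjugating by an
element of $\Lambda$, we can assume they are equal. Choose $K$ such that
$\rho(P)$ and $\sigma(P)$ lie in $X=\Lambda\cap\GL_n(\calo_K)$, and let
$U_j\nsg X$ be the group of matrices in $X$ congruent to $1$ modulo
$\varpi^j$. Then $U_j/U_{j+1}$ embeds in the additive group $M_n(k)$. Also,
$U_1$ is the kernel of $\GG(\calo_K)\to\GG(k)$, and hence is complete. So
$\rho$ and $\sigma$ are conjugate by Lemma \ref{l:coprime}.

Conversely, assume $\sigma=c_g\rho$ with $g\in G_\C$. Then $g\in\GG(K)J$ for
some $K$, and so $g\in\Lambda\lambda(\varpi)\Lambda$ for some $\lambda$ by
(3). After replacing $\rho$ and $\sigma$ by $\Lambda$-conjugates, we can
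assume that $g=\lambda(\varpi)=\diag(\varpi^{m_1},\dots,\varpi^{m_n})$.
Thus
\[ \sigma(x)_{ij}=\varpi^{m_i-m_j}\rho(x)_{ij}
\qquad\text{for all $x\in P$ and all $i,j$.} \]
The entries of $\rho(x)$ and $\sigma(x)$ are all in $R$. Hence
\[ \ov\rho(x)_{ij}=0\ \text{ if } m_i<m_j, \qquad
\ov\sigma(x)_{ij}=0\ \text{ if } m_i>m_j, \qquad
\ov\rho(x)_{ij}=\ov\sigma(x)_{ij}\ \text{ if } m_i=m_j. \]
In other words, when indices are grouped by the value of $m_i$, the
homomorphisms $\ov\rho$ and $\ov\sigma$ are block triangular in opposite
directions, and have the same block diagonal part $\tau\colon P\to\GL_n(k)$.

The matrix $\lambda(t)\ov\rho(x)\lambda(t)^{-1}$ lies in $\Gamma$ for $t\in
k^\times$. Its entries are polynomials in $t$, and its value at $t=0$ is
$\tau(x)$. Since $\Gamma$ is closed, $\tau(P)\le\Gamma$. Now let $X$ be the
group of matrices in $\Gamma$ with the same block triangular shape as
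$\ov\rho$. Let $U\nsg X$ consist of those with identity diagonal blocks,
filtered by distance from the diagonal. Lemma \ref{l:coprime} shows that
$\ov\rho$ is $\Gamma$-conjugate to $\tau$. By symmetry, so is $\ov\sigma$.
\end{proof}

We can now prove Theorem \ref{ThB}, in the more precise form of
\cite[Theorem 4.3]{BLO9}.

\begin{Thm} \label{t:Lie}
Let $G$ be a compact Lie group, let $S\in\sylp G$, and let $q\ne p$ be a
prime. Then there are groups $\Gamma_e\nsg\Gamma\le\GL_n(\ov\F_q)$ with
$\Gamma/\Gamma_e\cong G/G_e$ such that for $S_\Gamma\in\sylp\Gamma$,
\[ \calf_S(G)\cong\calf_{S_\Gamma}(\Gamma) \qquad\text{and}\qquad
\calf_{S\cap G_e}(G_e)\cong\calf_{S_\Gamma\cap\Gamma_e}(\Gamma_e). \]
In particular, $\calf_S(G)$ is sequentially realizable.
\end{Thm}

\begin{proof}
Let $\Gamma_e\nsg\Gamma$ be as above. Since Sylow $p$-subgroups are
conjugate in $G$ and in $\Gamma$, we are free to choose $S$ and $S_\Gamma$.

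\step{Step 1: The Sylow subgroups.} Let $N$ be the group of $\Z$-points of
the normalizer of $\TT$ in $\GG$. It is finite, maps onto the Weyl group of
$\GG$, and is normalized by $J$. Choose $P_0\in\sylp{NJ}$, let
$\Theta\le\TT(R)$ be the $p$-power torsion in $\TT(\C)$, and set $S=\Theta
P_0\le\Lambda$. Reduction is injective on $S$, by Proposition \ref{p:conj}
with $\sigma$ trivial. Let $S_\Gamma$ be the image of $S$.

Let $(X,T_X,S_X)$ be either $(G_\C,\TT(\C),S)$ or
$(\Gamma,\TT(k),S_\Gamma)$. Then $S_X$ contains the $p$-power torsion
$\Theta_X$ of $T_X$. It also maps onto a Sylow $p$-subgroup of
$N_X(T_X)/T_X$, since $NJ$ maps onto this quotient.

We claim that $S_X$ is a maximal discrete $p$-toral subgroup of $X$. Let
$S'\ge S_X$ be discrete $p$-toral, with identity component
$\Theta'\ge\Theta_X$. As $\Theta'$ is divisible, it lies in the identity
component of $X$. It centralizes $\Theta_X$, which is Zariski dense in the
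maximal torus $T_X$. So $\Theta'\le T_X$, and $\Theta'=\Theta_X$. Hence
$S'$ normalizes $T_X$, and $S'\cap T_X=\Theta_X$. Finally, $S'$ and $S_X$
have the same image in $N_X(T_X)/T_X$, since that of $S_X$ is Sylow. So
$S'=S_X$.

Thus $S_\Gamma\in\sylp\Gamma$ by Proposition \ref{p:LT}(a). The closure of
$S$ in the Lie group $G_\C$ is compact. After replacing $G$ by a conjugate
in $G_\C$, we can therefore assume $S\le G$, and then $S\in\sylp G$.

\step{Step 2: From $G$ to $G_\C$.} Assume $g=u\exp(iv)\in G_\C$ and $x\in G$
are such that $gxg^{-1}\in G$. Then $y=\exp(iv)x\exp(-iv)$ is in $G$, and
\[ y\exp(iv)=\exp(iv)x=x\exp(i\Ad(x^{-1})v). \]
So $y=x$ by uniqueness, and $gxg^{-1}=uxu^{-1}$. As $u$ and $g$ lie in the
same component, we get $\calf_S(G)=\calf_S(G_\C)$ and $\calf_{S\cap
G_e}(G_e)=\calf_{S\cap G_e}(\GG(\C))$.

\step{Step 3: From $G_\C$ to $\Gamma$.} Identify $S$ with $S_\Gamma$ by
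reduction. This identifies $S\cap G_e$ with $S_\Gamma\cap\Gamma_e$. Let
$P\le S$ be finite, and apply Proposition \ref{p:conj} to the inclusion of
$P$ and any $\varphi\in\Hom(P,S)$. It shows that $\varphi$ is induced by
conjugation in $G_\C$ exactly when it is induced by conjugation in
$\Gamma$. By Lemma \ref{l:closed}, this then holds for all $P\le S$. The
same argument applies to the identity components. The last statement
follows from Lemma \ref{l:LT-seq}.
\end{proof}

\begin{Rmk}
The equivalence $B\Gamma^\wedge_p\simeq BG^\wedge_p$, which in \cite{BLO9}
is the means of proof, is now a consequence. Both spaces are classifying
spaces for the same fusion system \cite[Theorems 8.10 and 9.10]{BLO3}, and
these are unique by \cite{LL}.
\end{Rmk}

\section{Large homocyclic subgroups of finite simple groups}
\label{s:simple}

The main result of this section is Proposition \ref{p:simple}, which
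describes simple groups of bounded sectional $p$-rank with large Sylow
$p$-subgroups. We first list the groups that appear in Theorem \ref{ThC}.

\begin{Not} \label{n:list}
Let $\ST i$ be the $i$-th group in the table of Shephard and Todd
\cite[Table VII]{ST}. For $h\mid d\mid(p-1)$, let $G(d,h,n)\le\GL_n(\Z_p)$
be the group of monomial matrices whose nonzero entries are $d$-th roots of
unity with product a $(d/h)$-th root of unity. We say that $(W_0,V_0)$ is
\emph{in the list} if $W_0$ is one of the following groups, and $V_0$ is its
reflection representation over $\Q_p$:
\begin{enuma}
\item the Weyl group of a simple compact connected Lie group;
\item $G(d,1,n)$, where $3\le d\mid(p-1)$ and $n\ge p$;
\item $G(d,2,n)$, where $d$ is even, $4\le d\mid(p-1)$, and $n\ge p$;
\item $\ST{12}\cong\GL_2(3)$, where $p=3$;
\item $\ST{31}$, where $p=5$.
\end{enuma}
In all cases, $V_0$ is irreducible. The modules $M$ in \cite[Proposition
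6.10]{BLO9} are the reductions of invariant lattices in $V_0$ modulo $p$
(modulo $4$ if $p=2$).
\end{Not}

Let $\calw$ be an irreducible Weyl group with reflection representation $V$
over $\Q_p$, and let $\theta\in\GL(V)$ have finite order and normalize
$\calw$. Choose basic invariants $f_i$ of $\calw$ in the symmetric algebra
of $V\otimes\ov\Q_p$, of degrees $d_i$, such that $\theta f_i=\eta_if_i$ for
roots of unity $\eta_i$. Set $I=\{i\mid\eta_i=1\}$. The next theorem is
usually stated over $\C$, and holds here by extension of scalars.

\begin{Thm}[{\cite[\S\,6]{Sp}, \cite{LS1,LS2}; see also \cite[Chapter
12]{LT}}] \label{t:Springer}
Let $E$ be maximal under inclusion among the fixed spaces of elements of the
coset $\calw\theta$. Then $\dim E=|I|$, and $E$ is unique up to the action
of $\calw$. If $E\ne0$, then $\calw_E=N_\calw(E)/C_\calw(E)$ acts on $E$ as
an absolutely irreducible reflection group with degrees $d_i$ for $i\in I$.
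In particular, $|\calw_E|=\prod_{i\in I}d_i$.
\end{Thm}

The groups $\calw_E$ are well known (see \cite[\S\,3]{BMM}). We include the
calculation of those that we need.

\begin{Lem} \label{l:list}
Assume $\theta=\xi\phi$, where $\xi\in\Z_p$ is a root of unity and $\phi$ is
a diagram automorphism of the root system, possibly trivial. If $p$ divides
$|\calw_E|$, then $(\calw_E,E)$ is in the list.
\end{Lem}

\begin{proof}
\textbf{Case 1: $\xi=\pm1$.} Here $\theta$ is an automorphism of the root
system, so $\calw\theta$ contains a diagram automorphism $\phi'$. This fixes
the sum of the positive coroots, a vector with trivial stabilizer in
$\calw$. Hence the fixed space of $\phi'$ is maximal, and we can take it to
be $E$. Its normalizer is $C_\calw(\phi')$, which acts on $E$ as the Weyl
group of an irreducible root system \cite[\S\,13.3]{Ca}. This is case (a).

\smallskip
From now on, $\xi\ne\pm1$. So $p\ge5$, and the order of $\xi$ divides $p-1$.

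\step{Case 2: Type $A_{n-1}$.} After replacing $\xi$ by $-\xi$ if necessary,
$\calw\theta=\xi\Sigma_n$. Let $d\ge3$ be the order of $\xi$. For
$w\in\Sigma_n$, the fixed space of $\xi w$ has one basis vector for each
cycle of $w$ of length divisible by $d$. So $E$ is spanned by $a=[n/d]$
vectors with disjoint supports of size $d$, each having the $d$-th roots of
unity as its nonzero coordinates. An element of $N_\calw(E)$ permutes these
vectors up to multiplication by $d$-th roots of unity, and all such
transformations occur. So $\calw_E=G(d,1,a)$. Since $p$ divides its order,
$a\ge p$.

\step{Case 3: Type $B_n$, $C_n$, or $D_n$, and $\phi^2=1$.} Now
$\calw\theta=\xi X$, where $X$ is the group of signed permutations, or is
the set of those with a given parity of sign changes. Let $\zeta$ generate
$\langle-1,\xi\rangle$, and let $d\ge4$ be its order. A signed cycle of
length $l$ and sign $\epsilon$ contributes one basis vector to the fixed
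space if $\xi^l=\epsilon$, and none otherwise. This condition forces
$(d/2)\mid l$. So the largest dimension is attained by an element of $X$
with as many cycles of length $d/2$ and sign $\xi^{d/2}$ as possible.

Thus after a signed permutation of the coordinates, $E$ is spanned by some
number $a$ of vectors with disjoint supports, each with nonzero coordinates
$1,\zeta,\dots,\zeta^{d/2-1}$. As in Case 2, the signed permutations that
normalize $E$ induce $G(d,1,a)$ on it. Exchanging two of the vectors takes
no sign changes, while multiplying one of them by $\zeta$ takes exactly one.
So $\calw_E=G(d,2,a)$ if the type is $D_n$ and the supports cover all
coordinates, and $\calw_E=G(d,1,a)$ otherwise. Again $a\ge p$.

\step{Case 4: The remaining types.} There is $i\in I$ such that $d_i=ps$ for
some integer $s$. Since $p\ge5$, the type is one of the following, with
$(p,s)$ as shown:
\[ E_6\colon\ (5,1); \qquad E_7\colon\ (5,2),\,(7,2); \qquad
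E_8\colon\ (7,2),\,(5,4),\,(5,6). \]
Also, $1=\eta_i=\pm\xi^{ps}=\pm\xi^s$, where the sign is $+$ for $E_7$ and
$E_8$ because $\phi=1$. As $\xi\ne\pm1$, this excludes $s=1,2$. So the type
is $E_8$, $p=5$, and $\xi$ has order $4$. The degrees of $\calw_E$ are then
$8,12,20,24$, and $\calw_E$ is $\ST{31}$ by \cite[Table VII]{ST}.
\end{proof}

The next proposition is the only place where we use the classification of
finite simple groups.

\begin{Prop} \label{p:simple}
Let $L_1,L_2,\dots$ be finite simple groups such that $\srk_p(L_j)$ is
bounded and $|L_j|_p\to\infty$. After passing to a subsequence, there are a
discrete $p$-torus $D$, a finite group $W_0\le\Aut(D)$, integers $m_0$ and
$e_j\to\infty$, and embeddings $\Omega_{e_j}(D)\le L_j$, such that
\begin{enuma}
\item the ratios $|L_j|_p/|\Omega_{e_j}(D)|$ are bounded;
\item $\Aut_{L_j}(\Omega_m(D))$ is the restriction of $W_0$ to
$\Omega_m(D)$ whenever $m_0\le m\le e_j$; and
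\item if $p$ divides $|W_0|$, then $(W_0,V(D))$ is in the list.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{Step 1: Reduction to one Lie type.} By the classification, almost
all of the $L_j$ are alternating or of Lie type. The bound on $\srk_p$
bounds the degrees of the alternating groups among them. It also bounds the
Lie ranks, since a group of Lie type has the Weyl group of its $BN$-pair as
a subquotient, and hence involves a large symmetric group if its rank is
large. In characteristic $p$, it bounds the size of the field as well, since
root subgroups contain the additive group of the field. So after passing to
a subsequence, all $L_j$ have the same Lie type, in characteristics
$r=r_j\ne p$.

We drop the index $j$ where possible. Write $L=O^{r'}(\bG^F)$, where $\bG$
is a simple algebraic group of adjoint type over $\ov\F_r$ and $F$ is a
Steinberg endomorphism. The index $|\bG^F:L|$ divides the order of the
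fundamental group of the root system, whose $p$-part we call $p^b$. Also,
$\bG^F=L\bT^F$ for each $F$-stable maximal torus $\bT$. (See
\cite[\S\,2.2]{GLS3} and \cite[Chapters 21--25]{MT} for these and the other
standard facts about $\bG^F$ used below.) The cocharacter lattice $Y$ and
the Weyl group $\calw$ do not depend on $j$. Set $V=Y\otimes\Q_p$.

\step{Step 2: The order of $L$.} We first write the action of $F$ on $V$,
for a maximally split torus, as
\[ F=u\theta, \qquad\text{where $u\in1+p\Z_p$ ($u\in1+4\Z_2$ if $p=2$) and
$\theta$ has finite order.} \]
Except for the Suzuki and Ree groups, $F$ acts as $t\phi$, where $t$ is a
power of $r$ and $\phi$ is a diagram automorphism. We write $t=\xi u$ with
$\xi\in\Z_p$ a root of unity, and set $\theta=\xi\phi$. For the Suzuki and
Ree groups, $F$ is a scalar multiple of a fixed map, and $F^2=t$ is an odd
power of $r$. Here $p$ is odd, since $r=2$ or $|L|_2=8$. So we can write
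$t=\xi u^2$ and set $\theta=u^{-1}F$, whence $\theta^2=\xi$. In both cases
there are only finitely many possibilities for $\theta$, and we pass to a
subsequence on which it is constant.

Let $d_i$, $\eta_i$, $I$, and $E$ be as in Theorem \ref{t:Springer}, and set
$e=v_p(u-1)$. Then $Ff_i=u^{d_i}\eta_if_i$. So the order formula
\cite[11.16]{St} says that, up to sign and a power of $r$,
\[ |\bG^F|=\prod\nolimits_i(u^{d_i}\eta_i-1). \]
We have $v_p(u^d-1)=e+v_p(d)$ for all $d\ge1$. If $\eta_i$ has order $h$,
then the $i$-th factor divides $u^{d_ih}-1$, and so its valuation is at most
$e+v_p(d_ih)$. Since $|L|_p\to\infty$, it follows that $e\to\infty$. For $e$
large, the valuation of the $i$-th factor is $e+v_p(d_i)$ if $i\in I$, and
is $v_p(\eta_i-1)$ otherwise. Hence
\begin{equation} \label{e:order}
v_p(|L|)=e\cdot\dim E+O(1),
\end{equation}
and in particular $E\ne0$.

\step{Step 3: Proof of (a).} Let $w\in\calw$ be such that $E$ is the fixed
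space of $w\theta$. There is an $F$-stable maximal torus $\bT$ on whose
cocharacter lattice $F$ acts as $uw\theta$. Identify the $p$-power torsion
in $\bT$ with $V/(Y\otimes\Z_p)$, and let $D$ be the image of $E$ in it.
Thus $D$ is a discrete $p$-torus with $V(D)=E$, and $W_0=\calw_E$ acts
faithfully on it. Since $F$ acts on $D$ as multiplication by $u$, we have
$\Omega_e(D)\le\bG^F$, and so $\Omega_{e-b}(D)\le L$. Set $e_j=e-b$. Then
(a) follows from \eqref{e:order}.

\step{Step 4: Proof of (b).} Choose $m_0$ so large that each root that is
trivial on $\Omega_{m_0}(D)$ is trivial on $D$, and each element of $\calw$
that normalizes or centralizes $\Omega_{m_0}(D)$ does the same to $D$. This
choice does not depend on $j$. Let $m_0\le m\le e_j$, and set
$B=\Omega_m(D)$ and $C=C_\bG(B)$.

The centralizer of a subgroup of $\bT$ is generated by $\bT$, the root
groups for the roots trivial on that subgroup, and representatives of the
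elements of $\calw$ that centralize it \cite[II.4.1]{SS}. So $C=C_\bG(D)$.
The Zariski closure of the divisible group $D$ is a torus, and hence $C$ is
connected.

Since the maximal tori of $C$ are conjugate, each coset of $C$ in $N_\bG(B)$
meets $N_\bG(\bT)$. So $\Aut_\bG(B)$ is the restriction of $W_0$ to $B$. If
$g\in N_\bG(B)$, then $g^{-1}F(g)\in C$ since $F$ fixes $B$ pointwise. By
the Lang--Steinberg theorem, $g^{-1}F(g)=c^{-1}F(c)$ for some $c\in C$, and
then $gc^{-1}\in\bG^F=L\bT^F$. As $\bT^F\le C$, this proves that
$\Aut_L(B)=\Aut_\bG(B)$.

\step{Step 5: Proof of (c).} By Lemma \ref{l:list}, only the Suzuki and Ree
groups remain. For these, $p$ is odd, differs from $r$, and divides
$|\calw|$. So $p=3$ and $L$ has type ${}^2F_4$. The eigenvalues of $F$ on
the invariants of degrees $2,6,8,12$ are $t,-t^3,t^4,-t^6$, where $t$ is an
odd power of $2$. Since $t=-u^2$, the degrees of $W_0$ are $6$ and $8$. So
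$W_0$ is $\ST{12}$ by \cite[Table VII]{ST}.
\end{proof}

\section{Sequentially realizable fusion systems}
\label{s:seq}

It remains to prove Theorem \ref{ThC}. Throughout this section, $\calf$ is a
saturated fusion system over an infinite discrete $p$-toral group $S$ with
identity component $T$, and $W=\Aut_\calf(T)$. We assume that
\begin{enumi}
\item $C_S(T)=T<S$;
\item $S$ is the only strongly closed subgroup that contains $T$; and
\item every proper $W$-invariant subgroup of $T$ is finite.
\end{enumi}
We also assume that $\calf$ is sequentially realizable, and fix $S_j\le G_j$
as in Definition \ref{d:seq}. By (i), for each $x\in S\smallsetminus T$, the
group $[x,T]$ is a nontrivial quotient of $T$, and hence is infinite. The
first lemma is an observation taken from the proof of \cite[Lemma
5.6]{BLO9}.

\begin{Lem} \label{l:sc}
Each proper strongly closed subgroup $R<S$ is finite and contained in $T$.
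\end{Lem}

\begin{proof}
The group $R\cap T$ is $W$-invariant. It is proper in $T$ by (ii), and hence
finite by (iii). It contains $[x,T]$ for each $x\in R$, and so $R\le T$.
\end{proof}

We say that subgroups $R_j\le S$ \emph{converge} to $R$ if each element of
$R$ lies in almost all $R_j$, and each element of $S\smallsetminus R$ lies
in only finitely many. Since $S$ is countable, every sequence of subgroups
has a convergent subsequence, and the limit is a subgroup.

\begin{Lem} \label{l:chief}
After passing to a subsequence, there are chief factors $N_j/M_j$ of $G_j$
and a finite $W$-invariant subgroup $Q\le T$ such that the groups $N_j\cap
S_j$ converge to $S$, and $M_j\cap S_j=Q$ for all $j$.
\end{Lem}

\begin{proof}
We can assume that $S_j\nleq T$ for all $j$. Let $N_j$ be minimal among the
normal subgroups of $G_j$ such that $N_j\cap S_j\nleq T$. Choose $M_j\nsg
G_j$ such that $N_j/M_j$ is a chief factor. Then $M_j\cap S_j\le T$ by
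minimality. Pass to a subsequence on which $N_j\cap S_j$ and $M_j\cap S_j$
converge, to $R$ and $Q$ respectively, and on which $N_j\cap S_j$ always
contains an element $x_j$ of some fixed coset $xT\ne T$.

Elements of $S$ that are $\calf$-conjugate are $G_j$-conjugate for large
$j$. So $R$ and $Q$ are strongly closed. For $t\in T$, we have
$[x,t]=[x_j,t]\in N_j\cap S_j$ as soon as $t\in S_j$. Thus $R\ge[x,T]$ is
infinite, and $R=S$ by Lemma \ref{l:sc}. By the same lemma, $Q\le T$ is
finite, say $Q\le\Omega_m(T)$. For large $j$, the group $M_j\cap S_j$ meets
the finite group $\Omega_{m+1}(T)$ in $Q$. It then has no element of order
$p^{m+1}$, and so it equals $Q$.
\end{proof}

\begin{Thm} \label{t:seq}
Let $\calf$ be saturated and sequentially realizable, and assume
{\rm(i)--(iii)}. Then there are a normal subgroup $H\nsg W$ of index prime
to $p$, an integer $\ell\ge1$, and a pair $(W_0,V_0)$ in the list, such that
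\[ (H,V(T))\cong(W_0^\ell,V_0^{\oplus\ell}), \]
and $W$ permutes the $\ell$ factors transitively. For each $m$ and each
$W_0$-invariant lattice $Y_0\subset V_0$, the $H$-modules $\Omega_m(T)$ and
$(Y_0/p^mY_0)^{\oplus\ell}$ have the same composition factors. If every
proper $O^{p'}(W)$-invariant subgroup of $T$ is finite, then $\ell=1$.
\end{Thm}

\begin{proof}
Let $N_j$, $M_j$, and $Q$ be as in Lemma \ref{l:chief}, and set
\[ K_j=N_j/M_j, \qquad \ov T=T/Q, \qquad P_j=(N_j\cap S_j)/Q\le S/Q. \]
We regard $P_j$ as a Sylow $p$-subgroup of $K_j$. Then $|K_j|_p\to\infty$,
while $\srk_p(K_j)\le\rk(T)+v_p(|S/T|)$. Being a chief factor, $K_j$ is a
direct power of a simple group $L_j$, and the number of factors is at most
$\srk_p(K_j)$ once $P_j\ne1$. So after passing to a subsequence,
$K_j=L_j^\ell$ for a fixed $\ell$, and we have $D$, $W_0$, $m_0$, and $e_j$
as in Proposition \ref{p:simple}.

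After conjugating in $K_j$, we can assume that $\Omega_{e_j}(D^\ell)\le
P_j$. Thus $P_j$ contains the two abelian subgroups
\[ A_j=P_j\cap\ov T \qquad\text{and}\qquad A_j'=\Omega_{e_j}(D^\ell), \]
and both have index at most $p^c$, for some $c$ independent of $j$. In
particular, each of them contains the $p^c$-th powers of all elements of the
other.

Fix $m\ge\max(m_0,2)$, and let $B\le T$ be the preimage of $\Omega_m(\ov
T)$. It is finite and $W$-invariant. Choose $j$ so large that
\[ \Omega_{m+c}(\ov T)\le P_j, \qquad e_j\ge m+c, \qquad (N_j\cap S_j)T=S,
\qquad \Aut_{G_j}(B)=\Aut_\calf(B). \]
On taking $p^c$-th powers, we get $\Omega_m(\ov T)\le A_j'$ and
$\Omega_m(D^\ell)\le A_j$. Hence
\begin{equation} \label{e:match}
B/Q=\Omega_m(\ov T)=\Omega_m(D^\ell) \qquad\text{as subgroups of $K_j$.}
\end{equation}

By Lemma \ref{l:tori}(a,b), $W$ acts faithfully on $B/Q$. So by Proposition
\ref{p:sat}, restriction identifies $W$ with $\Aut_{G_j}(B)$. Let $H_m\nsg
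W$ be the subgroup that corresponds to $\Aut_{N_j}(B)$. It contains
$\Aut_S(T)$, since $(N_j\cap S_j)T=S$. So its index is prime to $p$, and its
order is divisible by $p$ by (i).

Since $Q\in\sylp{M_j}$ and $Q\le B$, we have $B\in\sylp{BM_j}$. By the
Frattini argument, $N_{N_j}(B)$ maps onto $N_{K_j}(B/Q)$. Together with
\eqref{e:match}, Proposition \ref{p:simple}(b), and Lemma \ref{l:tori}(a),
this gives
\[ H_m\cong\Aut_{K_j}(B/Q)=\Aut_{L_j}(\Omega_m(D))^\ell\cong W_0^\ell. \]
Call this isomorphism $\alpha_m$. By construction, \eqref{e:match} is
equivariant with respect to it.

Since $W$ and $W_0$ are finite, some pair $(H,\alpha)$ occurs as
$(H_m,\alpha_m)$ for infinitely many $m$. By Lemma \ref{l:tori}(b,d),
\[ V(T)\cong V(\ov T)\cong V(D)^{\oplus\ell} \]
as $H$-modules. Set $V_0=V(D)$. As $p$ divides $|W_0|$, the pair $(W_0,V_0)$
is in the list by Proposition \ref{p:simple}(c). The statement about
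composition factors follows from Lemma \ref{l:tori}(e).

The $\ell$ summands of $V(T)$ are irreducible $H$-modules with distinct
kernels, so $W$ permutes them. It does so transitively, because $V(T)$ is
irreducible under $W$ by (iii) and Lemma \ref{l:tori}(c). Each factor of $H$
is the subgroup acting trivially on all summands but one, so these factors
are permuted transitively as well. Finally, under the last hypothesis,
$V(T)$ is irreducible under $O^{p'}(W)\le H$, and hence $\ell=1$.
\end{proof}

Hypothesis (iii) in Theorem \ref{ThC} implies hypothesis (iii) of this
section, so Theorem \ref{ThC} follows from the last statement in Theorem
\ref{t:seq}.

\begin{Rmk}
In \cite[Theorem 7.4]{BLO9}, the module $\Omega_1(T)$ (or $\Omega_2(T)$ if
$p=2$) is described as a direct sum of $\ell$ modules, each with the
composition factors of $M$. For $\ell=1$, that is what Theorem \ref{t:seq}
gives. For $\ell>1$, the sum itself must be read up to composition factors,
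which is also what the proof in \cite{BLO9} establishes.

For example, take $p=2$ and $G=(\mathit{SU}(2)^3/\Delta)\rtimes C_3$, where
$\Delta$ is the diagonal central subgroup of order $2$ and $C_3$ permutes
the factors. The fusion system of $G$ satisfies (i)--(iii), and is
sequentially realizable by Theorem \ref{t:Lie}. Here $H=C_2^3$ and $\ell=3$.
If $\Omega_2(T)$ were a sum of three copies of $\Z/4$ as an $H$-module, then
$H$ would act trivially on $\Omega_1(T)$. But $H$ acts by sign changes on
$Y_p(T)=\Z_2^3+\Z_2(\frac12,\frac12,\frac12)$, and this action is nontrivial
modulo $2$.
\end{Rmk}

\end{document}
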